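\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\g}{\mf g}
\newcommand{\tg}{\widetilde{\mf g}}
\newcommand{\hg}{\widehat{\mf g}}
\newcommand{\hl}{\widehat{\mf l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Complete integrability of classical affine $\mc W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical affine $\mc W$-algebra $\mc W(\g,f)$ is completely integrable for every simple Lie algebra $\g$ and every nilpotent element $f$. That is, it carries commuting local Hamiltonians which, near a generic constant solution on the circle, account for all degrees of freedom. The densities are differential polynomials, except for two nilpotent orbits of $E_8$, where they are algebraic. In particular, we obtain polynomial Hamiltonian hierarchies for five of the seven orbits left open by De Sole, Jibladze, Kac and Valeri.
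\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DS85} Drinfeld and Sokolov attached an integrable hierarchy of Hamiltonian PDE to the principal nilpotent element of a simple Lie algebra $\g$. This hierarchy lives on a Poisson vertex algebra (PVA), the classical affine $\mc W$-algebra $\mc W(\g,f)$. The latter is defined for every nilpotent $f\in\g$, and one would like to know whether it is always integrable.

Elements of semisimple type were treated in \cite{dGHM92,DF95,DSKV13}, among other papers. Using Lax operators of Adler type, De Sole, Kac and Valeri constructed hierarchies for all $f$ in $\mf{gl}_n$ \cite{DSKV16}, and then in all classical Lie algebras \cite{DSKV18}. Together with Jibladze \cite{DSJKV21}, they went on to construct bi-Hamiltonian hierarchies for all simple $\g$ and all $f\neq0$ outside of seven orbits:
\begin{gather}
\tilde A_1\ \text{ in } G_2\,,\qquad \tilde A_2+A_1\ \text{ in } F_4\,,\label{eq:two}\\
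4A_1\,,\quad 2A_2+2A_1\,,\quad 2A_3\,,\quad A_4+A_3\,,\quad A_7\ \text{ in } E_8\,.\label{eq:five}
\end{gather}

In these papers a hierarchy is called integrable if its Hamiltonians span an infinite-dimensional abelian subalgebra of $\mc W/\partial\mc W$. This condition does not say how much of the phase space is under control. For example, the KdV Hamiltonians of the Virasoro element always satisfy it. The hierarchies just cited are much richer, but in general they too see only a part of $\mc W$. For the minimal nilpotent in $\mf{sl}_n$, out of $(n-1)^2$ generators, $(n-2)^2$ do not evolve at all, and they generate an affine PVA \cite[\S11.5]{DSKV18}. So two questions remain: what happens for the seven orbits, and are there enough integrals in the sense of Liouville?

To make the second question precise, put the fields on a circle and linearize at a generic constant. Each wave number $k\geq1$ then carries $N=\dim\g^f$ degrees of freedom. We call a hierarchy \emph{complete} if linear combinations of its Hamiltonians provide, to leading order, a separate action variable for each of them, as well as a full set of integrals for the constant mode (Definition \ref{def:complete}). This is the non-degeneracy condition of Vey and Eliasson \cite{Vey78,Eli90}, imposed on every finite set of Fourier modes.

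Our main result is Theorem \ref{thm:main}, which states that every $\mc W(\g,f)$ carries a complete hierarchy. Outside of the list \eqref{eq:five}, its densities are homogeneous differential polynomials. This covers all classical Lie algebras and the two orbits \eqref{eq:two}. It implies that all local conservation laws of the hierarchy are in involution with each other (Corollary \ref{cor:centralizer}). For the orbits \eqref{eq:five}, some of the integrals are the Fourier coefficients of at most four commuting fields, which we call frozen. The densities are polynomial for $4A_1$, $2A_3$ and $A_7$. For $2A_2+2A_1$ and $A_4+A_3$ we only obtain algebraic densities, and we do not know if polynomial ones exist. We use a single Poisson structure throughout, and we make no claim about the convergence of action-angle variables.

The proof has three ingredients. First, in Section \ref{sec:3} we write $f=f_1+f_2$, where $f_1$ has a semisimple cyclic element, possibly in a twisted loop algebra, and $f_2$ lies in a smaller reductive Lie algebra $\mf q$. This gives a series of Drinfeld-Sokolov Hamiltonians, and a copy of $\mc W(\mf q,f_2)$ commuting with them, to which the construction is applied again. Such splittings are found in Section \ref{sec:5}. For the orbits \eqref{eq:two} they come from $D_4^{(3)}$ and $E_6^{(2)}$.

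Second, in Section \ref{sec:4} we show that this single series accounts for everything outside of $\mc W(\mf q,f_2)$. The generating function of its Hessians is algebraic in the spectral parameter, and its residues are the action variables.

Third, in Section \ref{sec:6} we treat the orbits \eqref{eq:five} by localizing and passing to a larger orbit. This introduces denominators. In three cases we remove all of them at once, by a change of the space variable which depends on a frozen field.

Several ideas are borrowed. The decomposition of $f$ for integer depth is due to Elashvili, Kac and Vinberg \cite{EKV13}, and it was applied to integrability in \cite{DSJKV21}. The dressing method, also for twisted loop algebras, goes back to \cite{DS85,dGHM92}. Chains of subalgebras, and the completion of a family of integrals by those of a centralizer, are familiar in finite dimensions \cite{Thi81,Bol92}. Sections \ref{sec:3} and \ref{sec:6} use classical forms of reduction by stages and of inverse Hamiltonian reduction, cf.\ \cite{GJ22,CFLN24,BN25}. The use of Floquet exponents as generating functions of actions is modeled on KdV, for which much stronger analytic results are known \cite{KP03}.

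We work over $\mb C$. ``Generic'' means ``in a dense Zariski open subset''.

\section{Preliminaries on classical affine $\mc W$-algebras and complete hierarchies}\label{sec:2}

\subsection{The Poisson structure on a slice}

Let $\g$ be a reductive Lie algebra with a non-degenerate invariant symmetric form $(\cdot|\cdot)$. Let $\mf s=\{e,2x,f\}$ be an $\mf{sl}_2$-triple, possibly zero, and let $\g^\natural$ be its centralizer. We write $\g=\bigoplus_j\g_j$ for the $\ad x$-grading; its largest degree is the \emph{depth} of $f$. Fix a graded complement $U\subset\g_{\geq0}$ to $[f,\g]$, and put $S=f+U$ and $N=\dim U$. Recall that $\g=[A,\g]+U$ for all $A\in S$. Thus $G\times S\to\g$ is smooth, where $G$ is the adjoint group.

Let $R$ be a commutative differential algebra, $Q\in f+U\otimes R$ and $L=\partial+Q$, so that $[L,X]=\partial X+[Q,X]$. We shall omit $\otimes R$ from the notation. For $X\in\g$ we denote by $X|_U\in U^*$ the covector $(X|\cdot)$.

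\begin{lemma}\label{lem:lift}
\begin{enumerate}[(a)]
\item Every $\xi\in U^*$ has a unique \emph{lift}, i.e.\ an element $X\in\g$ with $X|_U=\xi$ and $[L,X]\in U$. We put $P\xi=[L,X]$.
\item Let $\g=\bigoplus\g[j]$ be an inner grading such that $f\in\g[-1]$ and $U$ is a graded subspace of $\g[\geq-1]$. If $[L,X]\in\g[\geq j]$, then the lift of $X|_U$ is $X+Y$ with $Y\in U^\perp\cap\g[\geq j+1]$. If $[L,X]$ and $[L,X']$ lie in $\g[\geq0]$, then
\begin{equation}\label{eq:pairing}
\tint\langle X'|_U,P(X|_U)\rangle=\tint(X'|[L,X])\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write the map $U^\perp\to\g/U$, $Y\mapsto[L,Y]$, as $T_0+T_1$, where $T_0=\ad f$. Then $T_0$ is bijective of $x$-degree $-1$, and $T_1$ does not lower the $x$-degree. So the map has the inverse $\sum_i(-T_0^{-1}T_1)^iT_0^{-1}$, a finite sum. This proves (a). For the grading in (b), $T_0^{-1}$ has degree $1$ and $T_1$ lowers the degree by at most $1$, which gives the bound on $Y$. Finally, $\tint(X'|[L,Y])=-\tint([L,X']|Y)=0$.
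\end{proof}

The PVA $\mc W=\mc W(\g,f)$ consists of the differential polynomial functions on $\partial+f+\g_{\geq-1/2}$ which are invariant under gauge transformations by $\exp\g_{>0}$. Each such operator is brought to the form $\partial+Q$, with $Q\in S$, by a unique gauge transformation. Thus $\mc W$ is the algebra of differential polynomial functions on $S$, see \cite[\S3]{DSKV18}. The gradient $X$ of a gauge invariant functional satisfies $[L,X]\in\g_{\geq0}$, and the bracket of two such functionals is the right-hand side of \eqref{eq:pairing}. Hence the flow of $h\in\mc W/\partial\mc W$ is
$$
\{h,Q\}=P\,\frac{\delta h}{\delta Q}\,.
$$
This is the Dirac form of the bracket \cite{BFOFW90}. We grade $\mc W$ by giving weight $j+1$ to the coordinates on $U\cap\g_j$, and weight $1$ to $\partial$.

\subsection{Complete hierarchies}

Take $R=\mb C[\zeta^{\pm1}]$ and $\partial=\zeta\frac d{d\zeta}$, and let $A\in S$ be a constant loop. At $A$ we have $P(\xi\zeta^k)=(P_k\xi)\zeta^k$, and the kernel of $P_k:U^*\to U$ is isomorphic to that of $k+\ad A$. For a local functional $h$, define $dh(A)\in U^*$ and the Hessians $H_k(h):U\to U^*$ by
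$$
\frac{\delta h}{\delta Q}(A+\epsilon u\zeta^k)=dh(A)+\epsilon H_k(h)u\,\zeta^k+O(\epsilon^2)\,.
$$
We call $h$ \emph{critical} at $A$ if $dh(A)=0$. Then $A$ is an equilibrium, and the linearized flow acts on $U\zeta^k$ by $\Theta_k(h)=P_kH_k(h)$.

By a \emph{hierarchy} we mean an abelian subalgebra $\mc A\subset\mc W/\partial\mc W$. The space $D=\{dh(A)\mid h\in\mc A\}$ is then isotropic for the skewsymmetric form $P_0$, and the linearized flows of critical elements of $\mc A$ commute.

\begin{definition}\label{def:complete}
A hierarchy $\mc A$ is \emph{complete} if, for every $n\geq1$ and generic $A\in S$:
\begin{enumerate}
\item[(C0)] $D$ is a maximal isotropic subspace for $P_0$;
\item[(C1)] the tuples $(\Theta_1(h),\dots,\Theta_n(h))$, where $h\in\mc A$ is critical at $A$, form a Cartan subalgebra of $\mf{gl}(U)^{\oplus n}$.
\end{enumerate}
\end{definition}

The modes with $1\leq|k|\leq n$ form a symplectic space of dimension $2nN$. Condition (C1) says that it has Darboux coordinates $p_i,q_i$ such that every product $p_iq_i$ is the quadratic part of an element of $\mc A$. The definition does not depend on $U$, because a change of slice is an invertible differential polynomial substitution. Since the tuples in (C1) commute, it suffices to show that they contain a Cartan subalgebra.

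We need one variant. Let $c_1,\dots,c_p$ be algebraically independent functions on $S$ with vanishing $\lambda$-brackets. We call them \emph{frozen fields} of $\mc A$ if $\tint c_i\in\mc A$ and $\{\mc A,c_i\}=0$. All Fourier coefficients of the $c_i$ are then integrals of motion in involution. Let $I\subset U^*$ be the span of the $dc_i(A)$. Each $\Theta_k(h)$ has image in $I^\perp$ and vanishes on $P_kI$. We say that $\mc A$ is \emph{complete with $p$ frozen fields} if (C0) holds, and (C1) holds with $U$ replaced by $I^\perp/P_kI$ in the $k$-th summand. For each pair of modes $\pm k$ this gives $2p$ linear and $N-2p$ quadratic integrals, again $N$ in all. The same definition applies to the extension of $\mc W$ by the functions on a variety \'etale over $S$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\g$ be a simple Lie algebra and let $f\in\g$ be nilpotent.
\begin{enumerate}[(a)]
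\item If $f$ is not in the list \eqref{eq:five}, then $\mc W(\g,f)$ carries a complete hierarchy, spanned by homogeneous polynomial densities of weight at least $2$.
\item If $f$ is $4A_1$, $2A_3$ or $A_7$ in $E_8$, then $\mc W(\g,f)$ carries a complete hierarchy with $4$, $2$ or $1$ frozen fields respectively. All densities and frozen fields are polynomial.
\item If $f$ is $2A_2+2A_1$ or $A_4+A_3$ in $E_8$, then an extension of $\mc W(\g,f)$ by algebraic functions of its generators carries a complete hierarchy with $4$ frozen fields.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section \ref{sec:5}, and parts (b) and (c) in Section \ref{sec:6}.

\begin{corollary}\label{cor:centralizer}
In case (a), the centralizer of the hierarchy $\mc A$ in $\mc W/\partial\mc W$ is abelian. Thus $\mc A$ lies in a unique maximal abelian subalgebra.
\end{corollary}
\begin{proof}
Choose $A$ at which (C0) and (C1) hold for all $n$. Let $F,F'$ commute with $\mc A$, and let $K=\{F,F'\}$. By (C0), after subtracting elements of $\mc A$ we may assume that $F$ and $F'$ are critical at $A$. Their linearized flows commute with the Cartan subalgebra in (C1), so they belong to it. Hence $H_k(K)=0$ for $k\geq1$, and therefore for all $k$.

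So the Taylor series of $K$ at $A$, if non-zero, begins in a degree $\rho\geq3$. The leading term is a multilinear form in plane waves with wave numbers $k_1+\dots+k_\rho=0$, and it is polynomial in the $k_i$. It is invariant under the linearized flows of $\mc A$. By (C1) it vanishes when the $|k_i|$ are non-zero and distinct. Such tuples are Zariski dense for $\rho\geq3$, so $K=0$.
\end{proof}

\section{Splittings of nilpotent elements and the associated hierarchies}\label{sec:3}

\subsection{Splittings}

Let $\g$ be simple. Let $\tg$ be a semisimple Lie algebra with an automorphism $\sigma$ of order $r\geq1$ whose fixed subalgebra is $\g$. We assume that the form of $\g$ extends to a non-degenerate invariant form on $\tg$ preserved by $\sigma$. Put $\omega=e^{2\pi i/r}$, and let $\g^{(j)}$, $j\in\mb Z$, be the $\omega^j$-eigenspace of $\sigma$. Let $\delta_n$ be the invariant polynomial on $\tg$ whose restriction to a Cartan subalgebra is
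$$
\prod_{k=0}^n\ \prod_{\alpha}(k+\alpha)\,,
$$
where $\alpha$ runs over all roots. Thus $\delta_0$ is the discriminant. We write $V_a$ for the irreducible $\mf{sl}_2$-module of dimension $a$.

\begin{definition}
A \emph{splitting} of $f$ consists of a pair $(\tg,\sigma)$, commuting triples $\mf s_i=\{e_i,2x_i,f_i\}\subset\g$, $i=1,2$, with sum $\mf s$, an integer $m\geq1$, and an element $s\in\g^{(1)}$ commuting with $\mf s_2$. Denoting by $\mf q$ the centralizer of $\mf s_1$ and $s$ in $\g$, we require:
\begin{enumerate}
\item[(S1)] $[x_1,s]=(m-1)s$, and for $j\geq1$ the eigenvalues of $\ad x_1$ on $\g^{(j)}$ are at most $jm-1$;
\item[(S2)] $\Lambda=f_1+s$ is semisimple, with a non-zero component in every simple ideal of $\tg$;
\item[(S3)] every irreducible $\mf s_1\oplus\mf s_2$-submodule $V_a\otimes V_b$ of $\mf q^\perp\subset\g$ has $b\leq a$;
\item[(S4)] for every $n$ and generic $A\in S_1:=f_1+\g^{e_1}$, the roots of the polynomial $z\mapsto\delta_n(A+zs)$ are simple and non-zero.
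\end{enumerate}
\end{definition}

Condition (S4) is used only in Section \ref{sec:4}. In Sections \ref{sec:3} and \ref{sec:4}, subscripts refer to the $\ad x_1$-grading.

Let $\hg$ be the loop algebra of series $\sum_{j\ll\infty}a_jz^j$ with $a_j\in\g^{(j)}$, graded by $\ad x_1$ and $\deg z=-m$. By (S1),
\begin{equation}\label{eq:lowdeg}
\hg_j=\g_j\quad\text{for }|j|\leq\tfrac12\,.
\end{equation}
The element $\Lambda(z)=f_1+zs$ has degree $-1$. Setting $z=\mu^m$ and applying $\mu^{-\ad x_1}$ maps $\hg_j$ into $\mu^{-j}\tg$, and $\Lambda(z)$ to $\mu\Lambda$. Hence $\hg=\hl\oplus\hl^\perp$, the sum of the kernel and the image of $\ad\Lambda(z)$. Setting $z=1$, we obtain gradings of $\mf l=\tg^\Lambda$ and of $\mf l^\perp$ by $\frac12\mb Z/rm\mb Z$.

By \eqref{eq:lowdeg}, $\hl_0=\mf q$ and $\hl_{1/2}=0$. Thus $\mf q$ is the fixed subalgebra of a finite order automorphism of $\mf l$. It is reductive, the form is non-degenerate on it, and its generic element is regular semisimple in $\mf l$ \cite[Lem.~8.1]{Kac90}.

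\subsection{The slice adapted to a splitting}

Put
$$
U'=\g^{e_1}\cap\mf q^\perp\,,\qquad U=\mf q^{e_2}\oplus U'\,.
$$
Then $U$ is complementary to $[f,\g]$. Indeed, identify $V_a\otimes V_b$ with $\mb C[u,v]/(u^a,v^b)$, on which $f$ acts as $u+v$. If $b\leq a$, then $1,v,\dots,v^{b-1}$ form a basis of the cokernel of $f$, and they span the kernel of $e_1$.

We realize $\mc W(\g,f)$ on $S=f+U\subset S_1$, and $\mc W(\mf q,f_2)$ on $f_2+\mf q^{e_2}$. The orthogonal projection $\pi:\g\to\mf q$ maps the first slice onto the second.

We have $\dim\g^{e_1}=\dim\g_0+\dim\g_{1/2}$, and $\ad\Lambda(z)$ maps $\hl^\perp_j$ isomorphically onto $\hl^\perp_{j-1}$. Therefore
\begin{equation}\label{eq:count}
\dim U'=\dim\hl^\perp_0+\dim\hl^\perp_{1/2}=\frac{\dim\mf l^\perp}{rm}\,.
\end{equation}

\begin{lemma}\label{lem:stage}
\begin{enumerate}[(a)]
\item $\pi P\pi^*$ is the Poisson operator of $\mc W(\mf q,f_2)$.
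\item If $X\in\g$ and $[L,X]\in[s,\g^{(-1)}]$, then $P(X|_U)\in U'$. Formula \eqref{eq:pairing} holds for two such elements $X,X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\in\mf q$ we have $X\perp U'$ and $[L,X]\in[\partial+\pi(Q),X]+U'$. So the lift of $\xi$ in $\mf q$ is also the lift of $\pi^*\xi$ in $\g$. This proves (a).

By (S1), $[s,\g^{(-1)}]\subset\g_{\geq0}\cap\mf q^\perp$. Lemma \ref{lem:lift}(b), applied to the slice $S_1$, gives $Y\in\g_{\geq1}$ orthogonal to $\g^{e_1}$ with $[L,X+Y]\in\g^{e_1}$. Since $\mf q$ and $[Q,\mf q]$ lie in $\g^{e_1}$, we have $[L,Y]\perp\mf q$. Hence $[L,X+Y]\in U'$, and $X+Y$ is the lift of $X|_U$. Formula \eqref{eq:pairing} follows as before.
\end{proof}

For a constant $A\in S$ we write $A(z)=A+zs$.

\begin{lemma}\label{lem:orth}
Let $z_0,z_1\neq0$, and let $E,E'\in\tg$ satisfy $[A(z_0),E]=-kE$ and $[A(z_1),E']=kE'$. Then $P_k(E|_U)\in U'$, and
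$$
\langle E'|_U,P_k(E|_U)\rangle=
\begin{cases}
0&\text{if } z_0^r\neq z_1^r\,,\\
-\frac{z_0}r\,(E'|[s,E])&\text{if } z_0=z_1\,.
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $E^{(j)}$ and $E'^{(j)}$ be the components in $\g^{(j)}$. Put
$$
\rho_j=(E'^{(-j)}|(k+\ad A)E^{(j)})\,,\qquad\kappa_j=(E'^{(-j)}|[s,E^{(j-1)}])\,.
$$
Lemma \ref{lem:stage}(b) applies to $E^{(0)}\zeta^k$ and $E'^{(0)}\zeta^{-k}$. It gives the first claim, and shows that the pairing equals $\rho_0$. The equation for $E$ gives $\rho_j=-z_0\kappa_j$, and the one for $E'$ gives $\rho_j=-z_1\kappa_{j+1}$. Hence $z_0^r\kappa_0=z_1^r\kappa_0$. If $z_0=z_1$, the $r$ numbers $\kappa_j$ are equal, and their sum is $(E'|[s,E])$.
\end{proof}

\subsection{The Hamiltonians}

Let $R=\mc W$, and let $Q$ be the generic point of $S$. Since $Q-f_1\in\g_{\geq0}$, we can solve the equation
\begin{equation}\label{eq:dress}
e^{\ad T}(L+zs)=\partial+\Lambda(z)+\psi\,,\qquad T\in\hl^\perp_{\geq1}\,,\quad\psi\in\hl_{\geq0}\,,
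\end{equation}
uniquely, degree by degree. Indeed, in degree $j$ it expresses $\psi_j+[\Lambda(z),T_{j+1}]$ through $Q$ and the previous terms. In particular $\psi_0=\pi(Q)$. Define
$$
\tint(\Lambda(z)|\psi)=\sum_{j\in r\mb Z}h_jz^j\,,\qquad M(z)=e^{-\ad T}\Lambda(z)=\sum_jM_jz^j\,.
$$
The element $\Lambda(z)$ has degree $-1$ also for the grading defined by $x$ in place of $x_1$. So, by uniqueness, the density of $h_j$ is homogeneous of weight $2-jm$.

\begin{theorem}\label{thm:step}
Given a splitting and a hierarchy $\mc B$ on $\mc W(\mf q,f_2)$, let $\mc A$ be the span of $\pi^*\mc B$ and of the $h_j$ with $j\leq0$. Then:
\begin{enumerate}[(a)]
\item $\mc A$ is a hierarchy on $\mc W(\g,f)$.
\item If $\mc B$ is complete, then so is $\mc A$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (a)]
The element $\Lambda(z)$ commutes with the right-hand side of \eqref{eq:dress}. Hence
\begin{equation}\label{eq:lax}
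[L+zs,M(z)]=0\,,\qquad\text{i.e.}\qquad[L,M_j]=-[s,M_{j-1}]\,.
\end{equation}
A variation of \eqref{eq:dress} gives $\delta\psi=e^{\ad T}\delta Q+[Z,\partial+\Lambda(z)+\psi]$ for some $Z$. The last term does not contribute to $\tint(\Lambda(z)|\delta\psi)$, so
\begin{equation}\label{eq:grad}
\frac{\delta h_j}{\delta Q}=M_j|_U\,.
\end{equation}
By Lemma \ref{lem:stage}(b), the flow of $h_j$ fixes $\pi(Q)$. Thus $h_j$ commutes with $\pi^*\mc B$, which is abelian by Lemma \ref{lem:stage}(a). Moreover, $\{h_j,h_i\}=\tint(M_i|[L,M_j])$. By \eqref{eq:lax} and integration by parts,
$$
\tint(M_i|[L,M_j])=\tint([s,M_i]|M_{j-1})=\tint(M_{i+1}|[L,M_{j-1}])\,.
$$
Iterating, we get $0$, since $M_i=0$ for large $i$.
\end{proof}

\section{Completeness of the hierarchies associated to splittings}\label{sec:4}

In this section we prove Theorem \ref{thm:step}(b). Fix $n\geq1$ and a generic $A\in S$.

\subsection{The spectral curve}

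The connected group with Lie algebra $\mf q$ fixes $s$, and it moves $S$ onto a dense subset of $S_1$. Hence (S4) holds for $A$. The element $\pi(A)$ is semisimple, and its centralizer $\mf t$ in $\mf l$ is a Cartan subalgebra of $\tg$. We may assume that $k+\alpha(\pi(A))\neq0$ for $0\leq k\leq n$ and all roots $\alpha$ with $\alpha(\Lambda)=0$.

Let $\widehat{\mf t}$ be the centralizer of $\pi(A)$ in $\hl$; it is abelian. Evaluate \eqref{eq:dress} at $A$, and conjugate further by $\exp\hl_{\geq1}$. We obtain $g\in\exp\hg_{\geq1}$ with
\begin{equation}\label{eq:diag}
g(A(z))\in\Lambda(z)+\pi(A)+\widehat{\mf t}_{\geq1}\,,\qquad g(M(z))=\Lambda(z)\,.
\end{equation}
Thus, near $z=\mu^m=\infty$, the centralizer of $A(z)$ is a Cartan subalgebra containing $M(z)$, and its roots satisfy
\begin{equation}\label{eq:roots}
\alpha(A(z))=\mu\,\alpha(\Lambda)+\alpha(\pi(A))+O(\mu^{-1})\,,\qquad\alpha(M(z))=\mu\,\alpha(\Lambda)\,.
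\end{equation}

Let $C\to\mb P^1$ be the smallest branched Galois covering of the $z$-line on which $\mu$ and the root decomposition of $A(z)$ are single-valued. Over $\mb C\setminus\{0\}$ it is ramified only at the zeros of $\delta_0(A(z))$. By \eqref{eq:roots}, the series $M(z)$ is the expansion of a rational function $C\to\tg$ at a point over $\infty$.

\begin{lemma}\label{lem:mono}
The element $A(z)$ is regular for all $z\in\mb C$. The differences $M-\gamma M$, where $\gamma$ runs over the deck transformations of $C$, span the centralizer of $A(z)$ at every point where $z\neq0$ and $A(z)$ is semisimple.
\end{lemma}
\begin{proof}
By (S4), the zeros of the discriminant $\delta_0(A(z))$ are simple and non-zero. At a simple zero $A(z)$ is regular, exactly one pair of roots $\pm\alpha$ vanishes, and the local monodromy is the reflection in $\alpha$.

Let $\alpha(\Lambda)\neq0$. The function $\alpha(A(z))$ has a pole on $C$, hence also a zero. By \eqref{eq:roots} and the Galois symmetry, no root vanishes at a point over $\infty$. So this zero lies over a zero of the discriminant. The local monodromy $\gamma$ there fixes $\mu$, and $M-\gamma M=\mu\,\alpha(\Lambda)\,\alpha^\vee$. By (S2), the coroots with $\alpha(\Lambda)\neq0$ span the Cartan subalgebra.
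\end{proof}

\subsection{The non-zero modes}

Linearize \eqref{eq:lax} in the direction $u\zeta^k$, where $1\leq k\leq n$. The variation of $M$ is $(k+\ad A(z))^{-1}[M(z),u]\,\zeta^k$. By \eqref{eq:grad}, the generating series of the Hessians $H_k(h_j)$ is therefore
\begin{equation}\label{eq:hess}
H_k(z)u=\sum_\alpha\frac{\alpha(M(z))}{k+\alpha(A(z))}\,(E_{-\alpha}|u)\,E_\alpha|_U\,.
\end{equation}
Here $E_\alpha$ are root vectors for $A(z)$, with $(E_\alpha|E_{-\alpha})=1$.

Consider $\Psi=(M|_U,H_1,\dots,H_n)$, a rational function on $C$ with values in a finite-dimensional space. A linear form which vanishes on the coefficients of $z^j$, $j\leq0$, turns $\Psi$ into a polynomial in $z$. So it vanishes on the residues of $\Psi$ at all points over $\mb C$. Hence each such residue has the form $(dh(A),H_1(h),\dots,H_n(h))$ for some $h\in\mc A$.

Let $z_0$ be a root of $\det(k+\ad A(z))$. By (S4), the element $A(z_0)$ is regular semisimple, and exactly one denominator in \eqref{eq:hess}, for exactly one $k$, vanishes there. Let $E,E'$ be the corresponding vectors $E_\alpha,E_{-\alpha}$. The zero is simple, so
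$$
(E'|[s,E])=\tfrac d{dz}\,\alpha(A(z))\big|_{z_0}\neq0\,.
$$
By Lemma \ref{lem:mono}, the numerator is non-zero at some point of $C$ over $z_0$. The residue of $\Psi$ at this point yields an element $h\in\mc A$, critical at $A$, with
$$
\Theta_k(h)u=(E'|u)\,P_k(E|_U)\,,\qquad\Theta_{k'}(h)=0\quad\text{for }1\leq k'\leq n,\ k'\neq k\,.
$$
By Lemma \ref{lem:orth}, this operator is a non-zero multiple of an idempotent of rank one, with image in $U'$. Idempotents with different values of $z_0^r$ are orthogonal.

The polynomial $\det(k+\ad A(z))$ depends only on $z^r$, since $\sigma A(z)=A(\omega z)$. By \eqref{eq:roots} and \eqref{eq:count}, its degree in $z$ is $\dim\mf l^\perp/m=r\dim U'$. So for each $k$ we obtain $\dim U'$ orthogonal idempotents, and their sum $\Pi_k$ is a projector onto $U'$.

Now let $F\in\mc B$ be critical at $\pi(A)$. Then $\pi^*F$ is critical at $A$, and $\Theta_k(\pi^*F)$ commutes with the above idempotents. After subtracting multiples of them, it vanishes on $U'$. By Lemma \ref{lem:stage}(a), it acts on $\ker\Pi_k\cong\mf q^{e_2}$ as $\Theta_k(F)$. Since $\mc B$ satisfies (C1), so does $\mc A$.

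\subsection{The constant mode}

Let $D_1$ be the span of the $dh_j(A)$, $j\leq0$, and let $D_2$ be the space $D$ for $\mc B$ at $\pi(A)$. Then $D=D_1+\pi^*D_2$. To prove (C0), it suffices to show that the annihilator $D^\perp\subset U$ is contained in $P_0D$.

Let $v\in D_1^\perp$. Then $(M(z)|v)$ is a polynomial in $z$, so it is invariant under deck transformations. By Lemma \ref{lem:mono}, $v\in[A(z),\tg]$ for generic $z$. Since $\ad A(z)$ has constant rank on the affine line, there is a polynomial $Y(z)$ with
\begin{equation}\label{eq:Y}
v=[A(z),Y(z)]\,.
\end{equation}
Averaging over $\sigma$, we may assume that $Y\in\hg$. In particular, $v$ is orthogonal to every $t=\sum t_jz^j\in\hg$ commuting with $A(z)$. As $v\in D_1^\perp$ was arbitrary, $t_0|_U\in D_1$ for every such $t$.

Apply $g$ from \eqref{eq:diag} to \eqref{eq:Y}. The left-hand side stays in $\hg_{\geq0}$. The operator $\ad g(A(z))$ preserves $\hl^\perp$ and $[\pi(A),\hl]$. Its leading terms on these spaces are invertible, of degrees $-1$ and $0$ respectively. Hence $g(Y)\in\widehat{\mf t}+\hl_{\geq0}+\hl^\perp_{\geq1}$. It follows that
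$$
Y=t+X+Z\,,\qquad[t,A(z)]=0\,,\quad X\in\mf q\,,\quad Z\in\hg_{\geq1}\,.
$$
The constant term of \eqref{eq:Y} is $v=[A,Y_0]$, so $Y_0$ is a lift. The constant term of $Z$ lies in $\g_{\geq1}$, and is therefore orthogonal to $U$. Hence
$$
v=P_0(t_0|_U)+P_0\pi^*\xi\,,\qquad\xi=X|_{\mf q^{e_2}}\,.
$$
The first summand lies in $P_0D_1\subset U'$. If $v$ also annihilates $\pi^*D_2$, then $\pi P_0\pi^*\xi$ annihilates $D_2$. By Lemma \ref{lem:stage}(a) and (C0) for $\mc B$, we get $\xi\in D_2$. Thus $v\in P_0D$, and Theorem \ref{thm:step} is proved.\qed

\section{Existence of splittings}\label{sec:5}

\begin{theorem}\label{thm:exist}
Every nilpotent element of a simple Lie algebra which is not in the list \eqref{eq:five} has a splitting.
\end{theorem}

We use the following results of \cite{EKV13}, in the form given in \cite[Thms.~2.5, 2.6]{DSJKV21}. Let $f\neq0$ have depth $d$.
\begin{enumerate}[(i)]
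\item If $d$ is an integer, there are a semisimple subalgebra $\mf k$ normalized by $\mf s$, and non-zero elements $f_1\in\mf k\cap\g_{-1}$ and $s\in\mf k\cap\g_d$, such that $f-f_1$ centralizes $\mf k$ and $f_1+s$ is semisimple.
\item If $d$ is not an integer, then either $\g=\mf{so}_n$ and the partition of $f$ has $p_1$ odd and $p_2=p_1-1$, or $f$ is one of fifteen exceptional classes. These are \eqref{eq:two}, \eqref{eq:five}, and the eight classes in Cases 5 and 6 below.
\end{enumerate}

\subsection{Untwisted splittings}

\begin{lemma}\label{lem:untw}
Let $r=1$, and assume (S1) and (S2).
\begin{enumerate}[(a)]
\item Condition (S4) holds.
\item If the depth of $f$ is $m-1$, then (S3) holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $F^2$ divides $\delta_n$, with $F$ non-constant. Then $F$ is invariant, and its restriction to a Cartan subalgebra is a product of pairwise non-proportional roots. Such a product is not invariant under the Weyl group. So $\delta_n$ is squarefree on $\g$. Since $G\times S_1\to\g$ is smooth, it is also squarefree on $S_1$. As $s\in\g^{e_1}$, a generic line parallel to $s$ meets its zero set transversally.

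(b) Suppose that $V_a\otimes V_b\subset\mf q^\perp$ with $b>a$, and put $j=(a-1)/2$. Let $v$ be the vector of this module which is lowest for $\mf s_1$ and highest for $\mf s_2$. It has positive $x$-degree, while $s$ has maximal $x$-degree, so $[s,v]=0$. Thus $v\in\hl_{-j}$. If $j=0$, then $v\in\mf q$, which is impossible.

If $j>0$, the dual $\mf s_2$-module $\hl_j$ contains $V_b$. So it has a non-zero vector of $x_2$-weight $-j$ or $-j-\frac12$. In the grading of $\hg$ defined by $x$, this vector has degree $0$ or $-\frac12$. Hence it does not depend on $z$. It is then an element of $\g^{f_1}$ of positive $x_1$-degree, which is impossible as well.
\end{proof}

\subsection{Two twisted splittings}\label{sec:twisted}

Let $(\tg,r,m)$ be $(D_4,3,2)$ or $(E_6,2,3)$, and let $\sigma$ be the diagram automorphism. Then $\g=G_2$ or $F_4$. Removing the central node of the extended Dynkin diagram gives a subalgebra
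$$
\mf k=\mf a_1\oplus\dots\oplus\mf a_r\oplus\mf b\subset\tg\,,\qquad\mf a_i\cong\mf b\cong\mf{sl}_m\,.
$$
The automorphism $\sigma$ permutes the $\mf a_i$ cyclically and fixes $\mf b$ pointwise. Each root outside of $\mf k$ is a sum of $r+1$ weights of $m$-dimensional representations, one for each factor.

Let $\mf s_1$ be the diagonal principal triple of $\bigoplus\mf a_i$, so that $f_1$ is of class $\tilde A_1$ or $\tilde A_2$. Let $s=\sum_i\omega^{-i}e_\theta^{(i)}$, where $e_\theta^{(i)}$ is the highest root vector of $\mf a_i$. As $\mf s_1$-modules,
\begin{align*}
G_2:&\quad\g=3V_1\oplus V_3\oplus2V_4\,,&\g^{(\pm1)}&=2V_2\oplus V_3\,,\\
F_4:&\quad\g=14V_1\oplus V_3\oplus7V_5\,,&\g^{(1)}&=7V_3\oplus V_5\,.
\end{align*}
Hence (S1) holds. Condition (S2) holds because each component of $\Lambda$ is a cyclic element of $\mf{sl}_m$. The centralizer of $\mf s_1$ in $\g$ is $\mf b$, respectively $G_2\supset\mf b$. It is simple and preserves the line $\mb Cs$, so it equals $\mf q$.

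\begin{lemma}\label{lem:tw}
In both cases (S4) holds.
\end{lemma}
\begin{proof}
Since $\delta_n(A+zs)$ is a polynomial in $z^r$, it suffices to show that it is squarefree on $S_1\times\mb C$. Let $\mc P\subset S_1\times\mb C$ be the subspace where $A\in\mf k$. On $\mc P$,
$$
A+zs=(y+\omega^{-1}ze_\theta,\dots,y+\omega^{-r}ze_\theta,\,b)\,,
$$
where $y$ is in the Kostant slice of $\mf{sl}_m$ and $b\in\mf b$. So the adjoint quotient of $\mf k$ maps $\mc P$ onto $\mc Q/W_{\mf k}$. Here $W_{\mf k}$ is the Weyl group of $\mf k$, and $\mc Q$ is the quadric $\sum_i\omega^{-i}\tr y_i^2=0$ in its Cartan subalgebra. This map is flat, and it is smooth where $b$ is regular.

The hyperplanes $k+\alpha=0$ cut out on $\mc Q$ reduced divisors, and different hyperplanes give divisors without common components. Indeed, a multiple or common component would be an affine subspace of codimension $2$ in the Cartan subalgebra. Such a subspace of $\mc Q$ contains the Cartan subalgebra of $\mf b$. So only $k=0$ and roots of the $\mf a_i$ can be involved, and for these the claim is clear from the equation of $\mc Q$.

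Suppose that $F^2$ divides $\delta_n(A+zs)$, with $F$ non-constant. Give $z$ weight $m$. The homogeneous component of highest weight of $\delta_n$ is a power of the discriminant, and it does not vanish on $\mc P$. Hence $F|_{\mc P}$ is non-constant. Take a generic point of a component of its zero set. Exactly one hyperplane $k+\alpha=0$ passes through the corresponding point of $\mc Q$. If $k\neq0$, or if $\alpha$ is a root of $\mf k$, then $\delta_n|_{\mc P}$ vanishes there only to first order, a contradiction.

In the remaining case $k=0$, the element $A+zs$ is semisimple, and its centralizer has derived algebra $\langle E,\alpha^\vee,E'\rangle\cong\mf{sl}_2$. The Hessian of $\delta_n$ at this point is a non-degenerate quadratic form in $(E|\cdot)$, $(\alpha^\vee|\cdot)$ and $(E'|\cdot)$. Since $\alpha$ involves $b$, the pair $(y,z)$ is generic. So $z\neq0$. Also $\frac d{dz}\alpha\neq0$, because the eigenvalues of the $r$ matrices $y+\omega^{-i}ze_\theta$ have different branch points. Thus $(\alpha^\vee|s)\neq0$ and $(E'|[s,E])\neq0$.

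Apply Lemma \ref{lem:orth} with $\mf s_2=0$ and $k=0$. As $P_0$ is skewsymmetric, $(E|\cdot)$ and $(E'|\cdot)$ are linearly independent on $\g^{e_1}$. Both vanish on $s\in\mf k$. So the Hessian has rank $3$ on $S_1\times\mb C$. But the Hessian of a multiple of $F^2$ has rank at most $1$ at a zero of $F$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:exist} and Theorem \ref{thm:main}(a)}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Condition (S4) always follows from Lemma \ref{lem:untw}(a) or Lemma \ref{lem:tw}. We take $r=1$, except in Case 4.

\emph{Case 1: $f=0$.} Take $m=1$ and $s$ regular semisimple.

\emph{Case 2: $f\neq0$ has integer depth.} Use (i). The normalizer of $\mf k$ is the direct sum of $\mf k$ and its centralizer. Let $\mf s_1,\mf s_2$ be the corresponding components of $\mf s$, and put $m=d+1$. The depth of $f_1$ is at most that of $f$, so (S1) holds. Condition (S3) follows from Lemma \ref{lem:untw}(b).

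\emph{Case 3: $\g=\mf{so}_n$, with $p_1$ odd and $p_2=p_1-1$.} Write $\mb C^n=V_{p_1}\oplus V'$. Take $\mf s_1$ principal in $\mf{so}(V_{p_1})$ and $\mf s_2\subset\mf{so}(V')$. Let $s$ be the highest root vector of $\mf{so}(V_{p_1})$, and $m=p_1-1$. Then $\Lambda$ is semisimple by \cite{Kos59}, and $\mf q=\mf{so}(V')$. Since $\mf q^\perp=\mf{so}(V_{p_1})\oplus(V_{p_1}\otimes V')$, conditions (S1) and (S3) are clear.

In the remaining cases $f_2$ is zero or a long root vector of $\g$. Then $b\leq2$ for all summands other than $\mf s_2$ itself. So (S3) holds as soon as $\mf q$ contains the simple ideal generated by $f_2$ in the centralizer of $\mf s_1$.

\emph{Case 4: the classes \eqref{eq:two}.} Use Section \ref{sec:twisted}. For $G_2$ take $f_2=0$. For $F_4$ take a root vector $f_2\in\mf b$.

\emph{Case 5: $2A_2+A_1$ in $E_6,E_7,E_8$.} Take the same $\mf s_1,\mf s_2,s$ as for $F_4$, viewed in $E_6\subset\g$. As an $F_4$-module, $\g$ is a sum of $F_4$, its centralizer $\mf z$, and copies of the $26$-dimensional module. So $f_1$ has depth $2$, and the centralizer of $\mf s_1$ is $G_2\oplus\mf z$. The ideal $G_2$ commutes with $s$.

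\emph{Case 6: $A_1+\tilde A_1$ in $F_4$, $3A_1$ in $E_6$ and $E_8$, $(3A_1)'$ and $4A_1$ in $E_7$.} Here $f$ is a sum of commuting simple root vectors. Let $f_2$ be one of the long ones, chosen so that $f_1$ is of class $\tilde A_1$, $2A_1$ or $(3A_1)''$. These classes have depth $1$. Take $m=2$ and $s=e_1$. Then $\mf q$ is the whole centralizer of $\mf s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We prove the statement for reductive $\g$, assuming that no simple component of $f$ is in the list \eqref{eq:five}, by induction on $\dim\g$. The $\mc W$-algebra of an orthogonal sum is the tensor product of the $\mc W$-algebras of the summands, and a sum of complete hierarchies is complete. So we may assume that $\g$ is abelian or simple.

If $\g$ is abelian, take the functionals $\tint(\partial^ja)^2$, $j\geq0$, where $a$ runs over an orthonormal basis. They commute. Those with $j=0$ give (C0). Those with $j\geq1$ are critical, and $\Theta_k$ is $\pm2k^{2j+1}$ times the projection onto $\mb Ca$. This gives (C1).

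If $\g$ is simple, choose a splitting. Then $\dim\mf q<\dim\g$. The proper Levi subalgebra $\mf l\subset\tg$ has no ideal of type $E_8$. By the classification of finite order automorphisms \cite[Ch.~8]{Kac90}, neither does $\mf q$. So the inductive hypothesis applies to $(\mf q,f_2)$, and Theorem \ref{thm:step} gives a complete hierarchy. The map $\pi^*$ preserves weights, and $h_j$ has weight $2-jm\geq2$.
\end{proof}

\section{The five remaining orbits in $E_8$}\label{sec:6}

Let $\g=E_8$, and let $f$ be in the list \eqref{eq:five}.

\subsection{Passing to a larger orbit}

\begin{lemma}\label{lem:data}
There is a triple $\mf s'=\{e',2x',f'\}\subset\g^\natural$ with the following properties.
\begin{enumerate}[(a)]
\item Every irreducible $\mf s\oplus\mf s'$-submodule $V_a\otimes V_b$ of $\g$ has $b\leq a+2$.
\item For $f=4A_1$, $2A_3$ and $A_7$, the only submodule with $b=a+2$ is $\mf s'$.
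\item The class of $f''=f+f'$ and the number $N''=\dim\g^{f''}$ are as in the table
\end{enumerate}
$$
\begin{tabular}{c|c|c|c|c|c|c}
$f$&$\g^\natural$&index of $f$&index of $f'$&$f''$&$N$&$N''$\\ \hline
$4A_1$&$C_4$&$4$&$1$&$A_2+A_1$&$120$&$112$\\
$2A_2+2A_1$&$B_2$&$10$&$3$&$D_4(a_1)+A_1$&$80$&$72$\\
$2A_3$&$B_2$&$20$&$2$&$A_4+2A_1$&$60$&$56$\\
$A_4+A_3$&$A_1$&$30$&$10$&$E_8(a_7)$&$48$&$40$\\
$A_7$&$A_1$&$84$&$4$&$E_8(b_6)$&$30$&$28$
\end{tabular}
$$
\end{lemma}
\begin{proof}
The centralizers and dimensions are listed in \cite[\S13.1]{Car85}, and the Dynkin indices in \cite{Dyn57}. We take for $f'$ a long root vector of $\g^\natural$. Then $\mf s'$ is the only submodule with $a=1$ and $b\geq3$.

For $4A_1$, the element $f'$ is a fifth orthogonal root vector of $\g$. For $2A_3$, the algebra $\g^\natural$ is the second factor of $\mf{sp}_4\oplus\mf{sp}_4\subset\mf{so}_{16}$. So $f'$ has Jordan type $(2^4,1^8)$, and it is of class $2A_1$. In both cases $b\leq3$.

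For $2A_2+2A_1$, recall from Case 5 that the centralizer of a triple of class $2A_2$ is $G_2\oplus G_2$. We obtain $f$ by adding a long root vector of each factor. The two short root subalgebras commuting with these vectors must be the long root subalgebras of $B_2$. So $f'$ has index $3$. It is of class $3A_1$, and $b\leq4$.

In the last two cases $f$ is principal in a maximal Levi subalgebra. The components of degree $1,2,\dots$ for the corresponding fundamental coweight are, as $\mf s$-modules,
\begin{align*}
A_4+A_3:&\quad\Lambda^2V_5\otimes V_4\,,\ \ V_5\otimes\Lambda^2V_4\,,\ \ V_5\otimes V_4\,,\ \ \Lambda^2V_5\,,\ \ V_4\,;\\
A_7:&\quad\Lambda^3V_8\,,\ \ \Lambda^2V_8\,,\ \ V_8\,.
\end{align*}
Invariants occur only in degree $2$, so this coweight is $2x'$. Its square length is $20$, respectively $8$, which gives the index of $f'$. A submodule $V_a\otimes V_b$ contributes $V_a$ in degree $b-1$. Now (a) and (b) can be read off, using $\Lambda^2V_5=V_7\oplus V_3$.

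Finally, the index of $f''$ is the sum of the indices of $f$ and $f'$. Each of the indices $5,13,22,40,88$ belongs to a single class of $E_8$ \cite{Dyn57}. This proves (c).
\end{proof}

Let $\mf s''=\{e'',2x'',f''\}$ be the sum of $\mf s$ and $\mf s'$. From now on, subscripts refer to the $\ad x''$-grading. We take $U=\g^e$ and $U''=\g^{e''}$. By Lemma \ref{lem:data}(a), $U\subset\g_{\geq-1}$, so Lemma \ref{lem:lift}(b) applies to this grading. Write
$$
Q=f+\beta+\eta+\cdots\,,\qquad\beta\in U_{-1}\,,\quad\eta\in U_{-1/2}\,.
$$
A summand $V_a\otimes V_b$ contributes $b$ to $N$ and $\min(a,b)$ to $N''$. Therefore
\begin{equation}\label{eq:p}
2p:=N-N''=2\dim U_{-1}+\dim U_{-1/2}\,.
\end{equation}

The orbit of $f''$ under the connected group $G_0$ with Lie algebra $\g_0$ is open in $\g_{-1}$. So there are an irreducible affine \'etale neighborhood $B$ of $f'$ in $U_{-1}$ and a morphism $g:B\to G_0$ with
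$$
g(\beta)(f+\beta)=f''\,,\qquad g(f')=1\,.
$$
Let $\mc V$ be the extension of $\mc W(\g,f)$ by the functions on $B$. Fix an invertible function $\phi$ on $B$ which is a square and satisfies $\phi(f')=1$. There is a unique $\gamma\in\exp(\g_{>0}\otimes\mc V)\,\phi^{x''}g$ such that
$$
L'':=\phi\,\gamma L\gamma^{-1}=\phi\partial+Q''\,,\qquad Q''\in f''+U''\,.
$$
For a local functional $F=\tint h$ on $\mc W(\g,f'')$, put
$$
\Phi F=\tint\phi^{-1}h(Q'')\in\mc V/\partial\mc V\,,
$$
where $h(Q'')$ is evaluated using the derivation $\phi\partial$. In other words, we use the new space variable whose differential is $\phi^{-1}$ times the old one.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(a)]
\item The flow of $\Phi F$ fixes $\beta$ and $\eta$, and it moves $Q''$ by the flow of $F$. In particular, $\Phi$ is a homomorphism of Lie algebras.
\item If $\xi\in U^*$ vanishes on $U_{\geq0}$, then the variation $P\xi$ fixes $\beta$ and $Q''$. The $\lambda$-brackets of the components of $\eta$ form a skewsymmetric matrix whose entries are polynomials in $\beta$.
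\end{enumerate}
\end{lemma}
\begin{proof}
A variation with $\delta\beta=0$ does not change $g$ and $\phi$. Hence
\begin{equation}\label{eq:var}
\delta Q''=\phi\,\gamma\,\delta Q\,\gamma^{-1}+[Z,L'']\,,\qquad Z\in\g_{>0}\,.
\end{equation}
We also use that $\g_{>0}\perp U''$. By Lemma \ref{lem:lift}(a), an element $Z'\in\g_{>0}$ with $[L'',Z']\in U''$ is zero.

(a) Let $X''$ be the lift of the gradient of $F$ at $Q''$, and put $X=\gamma^{-1}X''\gamma$. Since $[L'',X'']\in U''\subset\g_{\geq0}$, we have $[L,X]\in\g_{\geq0}$. By \eqref{eq:var}, $\delta(\Phi F)=\tint(X|\delta Q)$ whenever $\delta\beta=0$. So the gradient of $\Phi F$ is $(X+K)|_U$ for some $K\in\g_1$.

By Lemma \ref{lem:lift}(b), the flow of $\Phi F$ is $[L,X+Y]$ with $Y\in\g_{\geq1}$. It lies in $U_{\geq0}$. By \eqref{eq:var}, it moves $Q''$ by $[L'',X''+Z']$ for some $Z'\in\g_{>0}$. This lies in $U''$, so $Z'=0$.

(b) Represent $\xi$ by an element of $\g_{1/2}+\g_1$. By Lemma \ref{lem:lift}(b), its lift $X$ lies in $\g_{\geq1/2}$. So $P\xi\in U_{\geq-1/2}$, and $\delta Q''=0$ as in (a). The component of $P\xi$ in $U_{-1/2}$ is $[f+\beta,X_{1/2}]$. By the formula in the proof of Lemma \ref{lem:lift}, $X_{1/2}$ depends polynomially on $\beta$, and linearly on $\xi|_{U_{-1/2}}$, without derivatives.
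\end{proof}

Choose a half-dimensional isotropic subspace for this skewsymmetric matrix, over the field of rational functions of $\beta$, and clear denominators. It is spanned by linear combinations of the components of $\eta$, with coefficients polynomial in $\beta$. Together with the components of $\beta$, they give $p$ polynomials $c_1,\dots,c_p$ on $S$ with vanishing $\lambda$-brackets.

\begin{theorem}\label{thm:frozen}
Let $\mc A''$ be a complete hierarchy on $\mc W(\g,f'')$, spanned by homogeneous elements. Then $\mc A=\Phi(\mc A'')+\sum_i\mb C\tint c_i$ is a complete hierarchy on $\mc V$, with frozen fields $c_1,\dots,c_p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:Phi}, $\mc A$ is abelian and the $c_i$ are frozen. Let $A$ be a generic constant. Let $\Phi_k:I^\perp\to U''$ be the linearization of $Q\mapsto Q''$ on the $k$-th mode, $0\leq k\leq n$.

The map $\Phi_k$ is surjective already on $U_{\geq0}\subset I^\perp$. It suffices to check this at the point $f''\in S$. There, by \eqref{eq:var}, it is the projection onto $U''$ along $[f'',\g]$, plus terms which raise the degree. This projection is surjective because $\g=[f'',\g]+U$.

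For $k=0$ and $\phi=1$, this shows that $A\mapsto Q''(A)$ is dominant. On loops with constant $\beta$, the function $\phi$ is constant, and it only rescales homogeneous Hamiltonians. So (C0) and (C1) hold for $\mc A''$ at $Q''(A)$, for the derivation $\phi\partial$.

The space $D$ contains $I$, and its restriction to $U_{\geq0}$ contains the pull-back of the corresponding space for $\mc A''$. Hence $\dim D\geq p+\frac12(N''+8)=\frac12(N+8)$. Since $P_0$ has corank $8$, this gives (C0).

Let $k\geq1$. By Lemma \ref{lem:Phi}(b), $\Phi_k$ vanishes on $P_kI$. By \eqref{eq:p}, it induces an isomorphism $I^\perp/P_kI\to U''$. If $F\in\mc A''$ is critical at $Q''(A)$, then $d(\Phi F)(A)$ is a combination of the components of $d\beta$. So $\Phi F$ becomes critical after subtracting a combination of the $\tint c_i$. By Lemma \ref{lem:Phi}, the isomorphism identifies the linearized flow of this element with that of $F$. This gives (C1).
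\end{proof}

By Lemma \ref{lem:data}(c), Theorem \ref{thm:main}(a) applies to $f''$. Taking $\phi=1$ in Theorem \ref{thm:frozen}, we obtain Theorem \ref{thm:main}(c).

\subsection{Clearing the denominators}

Let $f$ be $4A_1$, $2A_3$ or $A_7$. By Lemma \ref{lem:data}(b), $\beta=Jf'$, where $J$ is a single generator. We can take
$$
\mc V=\mc W(\g,f)[J^{\pm1/2}]\,,\qquad g=J^{x'}\,,\qquad\phi=J^{2\nu}\,,
$$
where $\nu$ is a positive integer. The substitution $J^{1/2}\mapsto-J^{1/2}$ replaces $Q''$ by $\tau Q''$. Here $\tau=\exp(2\pi i\ad x')$ is an involution of $\g$ which fixes $\mf s''$.

\begin{lemma}\label{lem:tau}
$\mc W(\g,f'')$ carries a complete hierarchy spanned by $\tau$-invariant homogeneous densities of weight at least $2$.
\end{lemma}
\begin{proof}
Any splitting with $r=1$ can be doubled: take $\tg=\g\oplus\g$, let $\sigma$ exchange the summands, and replace $s$ by $(s,-s)$. Conditions (S1)--(S3) are preserved. So is (S4), because replacing $A$ by $A+cs$ shifts the roots of $\delta_n(A+zs)$ and of $\delta_n(A-zs)$ in opposite directions. The Hamiltonians of the doubled splitting are the $h_j$ with $j$ even. They are $\tau$-invariant if $\tau$ fixes $\mf s_1$ and $\mf s_2$, and $\tau s=\pm s$. So it suffices to run the induction of Section \ref{sec:5} using splittings with this property.

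For $f''=A_2+A_1$, $A_4+2A_1$, $E_8(b_6)$ we have $f''=f_1+f_2$, with $f_1$ of class $A_2$, $A_4$, $E_6(a_1)$ in a Levi subalgebra. The centralizer of its triple is $\mf q=E_6$, $A_4$, $A_2$, and $f_2\in\mf q$ is of class $A_1$, $2A_1$, $A_2$ respectively. (The indices add up to $5$, $22$, $88$.) The weighted Dynkin diagrams show that $f''$ and $f_1$ have the same depth $d=2,4,8$, and that $\g_d$ is a line $\mb Cs$. The element $f_1+s$ is semisimple \cite{Kos59,Spr74}. By Lemma \ref{lem:untw}, this is a splitting.

Clearly $\tau s=\pm s$. Since $f_1\pm s$ is the semisimple part of $f''\pm s$, the involution $\tau$ fixes $f_1$ and $f_2$. It also fixes $x_2$, which is the orthogonal projection of $x''$ onto the non-degenerate subspace $\g_0\cap\g^{f_1}\cap\g^s$. Hence it fixes both triples.

At the next step, $f_2$ has depth $1$ in $E_6$ and $A_4$, and we take $s=e_2$. It is principal in $A_2$, and we take the highest root vector. We are left with the zero nilpotent in $\mf{sl}_6$, $\mf{gl}_2$ or $0$. In the simple ideal we take a regular semisimple $s$ fixed by $\tau$. In abelian algebras we use an orthonormal basis of eigenvectors of $\tau$.
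\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Apply Theorem \ref{thm:frozen} to the hierarchy of Lemma \ref{lem:tau}. By $\tau$-invariance, the densities of $\Phi(\mc A'')$ lie in $\mc W(\g,f)[J^{-1}]$.

Conjugate the equation defining $\gamma$ by $\phi^{-x''}$. It then involves $\phi$ only through $\partial\phi/\phi=2\nu\,\partial J/J$. So a coordinate of $Q''$ of weight $w$ is $\phi^w$ times an expression whose pole order in $J$ is bounded independently of $\nu$. Applying $\phi\partial$ raises $w$ by one, and it raises this pole order by at most one. Hence there is a constant $c$, independent of $\nu$, with the following property: for every density $h$ of weight $w$, the order in $J$ of $\phi^{-1}h(Q'')$ is at least
$$
2\nu(w-1)-cw\,.
$$
For $\nu\geq c$ this is non-negative for all $w\geq2$. So all the densities are polynomial.

The bracket of two of these functionals vanishes in $\mc V/\partial\mc V$. Hence its variational derivative is zero, and it vanishes on constant loops. So it is zero in $\mc W/\partial\mc W$ as well.
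\end{proof}

\section{Examples}

\subsection{Type $A$}

Let $f\in\mf{sl}_n$ correspond to the partition $p_1\geq p_2\geq\cdots$, with $p_1\geq2$. Take for $f_1$ the first Jordan block, and $s=E_{1p_1}$. This is a splitting with $m=p_1$ and $\mf q\cong\mf{gl}_{n-p_1}$. So the induction removes the Jordan blocks one at a time. A block of size $p_i\geq2$ contributes Hamiltonians of weights $2,\,2+p_i,\,2+2p_i,\dots$. The blocks of size $1$ together contribute a series of AKNS type. The centers which split off along the way contribute quadratic Hamiltonians.

\subsection{The orbits \eqref{eq:two}}

The PVA $\mc W(G_2,\tilde A_1)$ has six generators, of weights $1,1,1,2,\frac52,\frac52$. The series coming from $D_4^{(3)}$ has densities of weights $2,8,14,\dots$, and it provides three actions for each wave number. The other three come from the affine PVA of $\mf q=\mf{sl}_2$.

The PVA $\mc W(F_4,\tilde A_2+A_1)$ has sixteen generators. The series coming from $E_6^{(2)}$ provides eight actions for each wave number, and it commutes with a copy of $\mc W(G_2,A_1)$. The next steps provide five, two and one actions respectively.

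\begin{thebibliography}{BFOFW90}

\bibitem[BFOFW90]{BFOFW90}
Balog J., Feh\'er L., O'Raifeartaigh L., Forg\'acs P., Wipf A.,
\emph{Toda theory and $W$-algebra from a gauged WZNW point of view},
Ann. Physics {\bf203} (1990), 76--136.

\bibitem[Bol92]{Bol92}
Bolsinov A.V.,
\emph{Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution},
Math. USSR-Izv. {\bf38} (1992), 69--90.

\bibitem[BN25]{BN25}
Butson D., Nair S.,
\emph{Inverse Hamiltonian reduction for affine W-algebras in type A},
arXiv:2508.18248.

\bibitem[Car85]{Car85}
Carter R.W.,
\emph{Finite groups of Lie type: conjugacy classes and complex characters},
Wiley, 1985.

\bibitem[CFLN24]{CFLN24}
Creutzig T., Fasquel J., Linshaw A.R., Nakatsuka S.,
\emph{On the structure of W-algebras in type A},
arXiv:2403.08212.

\bibitem[dGHM92]{dGHM92}
de Groot M., Hollowood T., Miramontes L.,
\emph{Generalized Drinfeld-Sokolov hierarchies},
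Comm. Math. Phys. {\bf145} (1992), 57--84.

\bibitem[DF95]{DF95}
Delduc F., Feh\'er L.,
\emph{Regular conjugacy classes in the Weyl group and integrable hierarchies},
J. Phys. A {\bf28} (1995), 5843--5882.

\bibitem[DSJKV21]{DSJKV21}
De Sole A., Jibladze M., Kac V.G., Valeri D.,
\emph{Integrability of classical affine W-algebras},
Transform. Groups {\bf26} (2021), 479--500; arXiv:2007.01244.

\bibitem[DSKV13]{DSKV13}
De Sole A., Kac V.G., Valeri D.,
\emph{Classical $\mc W$-algebras and generalized Drinfeld-Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras},
Comm. Math. Phys. {\bf323} (2013), 663--711.

\bibitem[DSKV16]{DSKV16}
De Sole A., Kac V.G., Valeri D.,
\emph{Classical affine $\mc W$-algebras for $\mf{gl}_N$ and associated integrable Hamiltonian hierarchies},
Comm. Math. Phys. {\bf348} (2016), 265--319.

\bibitem[DSKV18]{DSKV18}
De Sole A., Kac V.G., Valeri D.,
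\emph{Classical affine $\mc W$-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras},
Comm. Math. Phys. {\bf360} (2018), 851--918; arXiv:1705.10103.

\bibitem[DS85]{DS85}
Drinfeld V.G., Sokolov V.V.,
\emph{Lie algebras and equations of KdV type},
J. Soviet Math. {\bf30} (1985), 1975--2036.

\bibitem[Dyn57]{Dyn57}
Dynkin E.B.,
\emph{Semisimple subalgebras of semisimple Lie algebras},
Amer. Math. Soc. Transl. Ser. 2 {\bf6} (1957), 111--244.

\bibitem[EKV13]{EKV13}
Elashvili A.G., Kac V.G., Vinberg E.B.,
\emph{Cyclic elements in semisimple Lie algebras},
Transform. Groups {\bf18} (2013), 97--130.

\bibitem[Eli90]{Eli90}
Eliasson L.H.,
\emph{Normal forms for Hamiltonian systems with Poisson commuting integrals -- elliptic case},
Comment. Math. Helv. {\bf65} (1990), 4--35.

\bibitem[GJ22]{GJ22}
Genra N., Juillard T.,
\emph{Reduction by stages for finite W-algebras},
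arXiv:2212.06022.

\bibitem[Kac90]{Kac90}
Kac V.G.,
\emph{Infinite dimensional Lie algebras},
3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KP03]{KP03}
Kappeler T., P\"oschel J.,
\emph{KdV \& KAM},
Springer, 2003.

\bibitem[Kos59]{Kos59}
Kostant B.,
\emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group},
Amer. J. Math. {\bf81} (1959), 973--1032.

\bibitem[Spr74]{Spr74}
Springer T.A.,
\emph{Regular elements of finite reflection groups},
Invent. Math. {\bf25} (1974), 159--198.

\bibitem[Thi81]{Thi81}
Thimm A.,
\emph{Integrable geodesic flows on homogeneous spaces},
Ergodic Theory Dynam. Systems {\bf1} (1981), 495--517.

\bibitem[Vey78]{Vey78}
Vey J.,
\emph{Sur certains syst\`emes dynamiques s\'eparables},
Amer. J. Math. {\bf100} (1978), 591--614.

\end{thebibliography}
\end{document}
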